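\documentclass[12pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Sequentially Cohen-Macaulay bipartite graphs]
{An elementary proof that sequentially Cohen-Macaulay bipartite graphs
are shellable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Tuyl and Villarreal proved that a bipartite graph is sequentially
Cohen-Macaulay if and only if its independence complex is shellable.
We give a short proof that starts from the filtration in the definition
of a sequentially Cohen-Macaulay module. The vertices of small degree
needed to build a shelling are forced by one relation between two
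consecutive elementary symmetric polynomials. Alexander duality,
componentwise linear ideals, pure skeleta and the Cohen-Macaulayness of
links are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph whose vertices $x_1,\ldots,x_n$ are
also regarded as the variables of $R=k[x_1,\ldots,x_n]$, where $k$ is
any field. The {\it edge ideal} $I(G)$ is generated by the products
$x_ix_j$ of adjacent vertices. A set of pairwise non-adjacent vertices
is {\it independent}, and the independent sets form a simplicial complex
$\Delta_G$ with Stanley-Reisner ring $R/I(G)$. One says that $G$ is
{\it shellable} when $\Delta_G$ is shellable in the non-pure sense of
Bj\"orner and Wachs \cite{BW}, and that $G$ is {\it sequentially
Cohen-Macaulay} when $R/I(G)$ is. For a set $S$ of vertices, $N_G[S]$
consists of $S$ and all neighbors of vertices of $S$, and
$G\setminus N_G[S]$ is the subgraph induced on the remaining vertices.

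Stanley \cite{Stanley} observed that every shellable complex is
sequentially Cohen-Macaulay. Van Tuyl and Villarreal
\cite[Theorem 3.10]{VV} established the converse for bipartite graphs.
The purpose of this paper is to give a simpler proof of their theorem.
We state it together with the intermediate condition through which the
proof passes.

\begin{theorem}[Theorem \ref{main}]
For a bipartite graph $G$ the following are equivalent:
\begin{itemize}
\item[\rm (a)] $G$ is sequentially Cohen-Macaulay.
\item[\rm (b)] For every independent set $S$, the graph
$G\setminus N_G[S]$ is empty or has a vertex of degree at most one.
\item[\rm (c)] $G$ is shellable.
\end{itemize}
\end{theorem}

The difficulty lies in (a) $\Rightarrow$ (b), which is obtained in
\cite{VV} in two steps. The first, \cite[Theorem 3.3]{VV}, passes the
sequentially Cohen-Macaulay property from $G$ to $G\setminus N_G[x]$.
It rests on Duval's characterization of that property by pure skeleta
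\cite{Duval} and on the Cohen-Macaulayness of links. The second,
\cite[Lemma 3.9]{VV}, finds a vertex of degree one among the linear
syzygies of a square-free component of the Alexander dual of $I(G)$. It
rests on the theorems of Herzog and Hibi on componentwise linear ideals
\cite{HH}. Van Tuyl's second proof \cite{VT}, which gives vertex
decomposability, quotes both steps. Haghighi, Terai, Yassemi and
Zaare-Nahandi \cite{HTYZ} extend both steps, along the same lines, to
sequentially $S_2$ graphs. More direct arguments are known in the
Cohen-Macaulay case, using connectedness in codimension one \cite{HYZ}
or a linear system of parameters attached to a perfect matching
\cite{ZN}.

We replace the two steps, and the theorems behind them, by a computation
in $R/I(G)$. Let $e_j$ be the $j$th elementary symmetric polynomial. If
(b) fails, then one can write down a relation $e_{d-1}f=e_dg$ that is
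incompatible with $e_d,e_{d-1}$ being a regular sequence on the large
quotients of the filtration. Apart from basic properties of Krull
dimension, the only fact used is that a system of parameters of a
Cohen-Macaulay module is a regular sequence.

Section 2 contains the short induction that gives
(b) $\Rightarrow$ (c). This part is known, and we prove it for
completeness. In Section 3 we prove (a) $\Rightarrow$ (b) and deduce the
theorem. As in \cite{VV}, the implication (c) $\Rightarrow$ (a) is
Stanley's general result.

\section{Shellings from simplicial vertices}

In this section $G$ need not be bipartite. The {\it facets} of
$\Delta_G$ are the maximal independent sets of $G$. The {\it empty}
graph is the one with no vertices, and its only facet is $\emptyset$.

\begin{definition}
A {\it shelling} of a simplicial complex is a linear order on its facets
with the following property: whenever $F'$ precedes $F$, there are a
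vertex $v\in F\setminus F'$ and a facet $F''$ preceding $F$ such that
$F\setminus F''=\{v\}$. A complex that has a shelling is
{\it shellable}.
\end{definition}

A vertex $x$ is {\it simplicial} if the vertices of $N_G[x]$ are
pairwise adjacent. In particular, vertices of degree zero or one are
simplicial. The next lemma is contained in a result of Woodroofe
\cite[Corollary 5.5]{W}, and the order used to prove it is that of
\cite[Theorems 2.9 and 2.13]{VV}.

\begin{lemma}\label{shelling}
Suppose that for every independent set $S$ of $G$, the graph
$G\setminus N_G[S]$ is empty or has a simplicial vertex. Then $G$ is
shellable.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the empty graph being
shellable. Taking $S=\emptyset$ gives a simplicial vertex $x$ of $G$.
Write $N_G[x]=\{z_1,\ldots,z_r\}$ with $z_1=x$. A facet contains at most
one $z_a$ because these vertices are pairwise adjacent, and at least one
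because otherwise $x$ could be added to it. So the facets fall into $r$
blocks. The $a$th block is obtained by adjoining $z_a$ to the facets of
$\Delta_{G_a}$, where $G_a=G\setminus N_G[z_a]$.

If $S$ is independent in $G_a$, then $S\cup\{z_a\}$ is independent in
$G$ and
\begin{equation}\label{inherit}
G_a\setminus N_{G_a}[S]=G\setminus N_G[S\cup\{z_a\}].
\end{equation}
Hence $G_a$ inherits the hypothesis and is shellable. Order each block
by a shelling of $\Delta_{G_a}$, and list the blocks from the first to
the $r$th.

The shelling condition holds for two facets of the same block. Suppose
that $F$ is in the $a$th block and $F'$ is in an earlier one, so that
$a>1$ and $z_a\in F\setminus F'$. Since $F\setminus\{z_a\}$ misses
$N_G[x]$, the set $(F\setminus\{z_a\})\cup\{x\}$ is independent. Any
facet $F''$ containing it lies in the first block. Thus $F''$ precedes
$F$ and $F\setminus F''=\{z_a\}$.
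\end{proof}

\section{Sequentially Cohen-Macaulay bipartite graphs}

We first state the definition and the two standard results that we
quote.

\begin{definition}\label{scm}
A finitely generated graded $R$-module $M$ is {\it sequentially
Cohen-Macaulay} if it has a chain of graded submodules
\[0=M_0\subset M_1\subset\cdots\subset M_r=M\]
whose quotients $M_i/M_{i-1}$ are Cohen-Macaulay and have strictly
increasing Krull dimensions.
\end{definition}

\begin{theorem}[{\cite[Section III.2]{Stanley}}]\label{stanley}
The Stanley-Reisner ring of a shellable simplicial complex is
sequentially Cohen-Macaulay over every field.
\end{theorem}

\begin{theorem}[{\cite[Section I.5]{Stanley},
\cite[Theorem 2.1.2]{BH}}]\label{sop}
Let $C$ be a graded Cohen-Macaulay $R$-module of dimension $t$, and let
$\theta_1,\ldots,\theta_t$ be homogeneous elements of positive degree.
If $C/(\theta_1,\ldots,\theta_t)C$ has finite length, then
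$\theta_1,\ldots,\theta_t$, taken in any order, is a regular sequence on
$C$.
\end{theorem}

From now on $A=R/I(G)$. For a set $F$ of vertices let $x_F$ be the
product of its elements, with $x_\emptyset=1$, and let
$e_j=\sum_{|F|=j}x_F$. If $F$ is independent, setting the variables
outside $F$ equal to zero defines a homomorphism
\[A\longrightarrow k[F],\qquad f\longmapsto f|_F,\]
onto the polynomial ring in the variables of $F$. We call it
{\it restriction} to $F$. The monomials with independent support form a
basis of $A$, so every nonzero element of $A$ has a nonzero restriction.
Note also that $e_j|_F\neq0$ if and only if $|F|\geq j$.

\begin{lemma}\label{relation}
Suppose that $A$ is sequentially Cohen-Macaulay and $d\geq2$. If
$f,g\in A$ satisfy $e_{d-1}f=e_dg$, then $e_d(f-e_dh)=0$ for some
$h\in A$.
\end{lemma}

\begin{proof}
First note that for every graded submodule $M$ of $A$,
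\begin{equation}\label{kill}
e_jM=0\quad\mbox{if } j>\dim M.
\end{equation}
Indeed, if $e_jm\neq0$ with $m\in M$, choose an independent set $F$ with
$(e_jm)|_F\neq0$. Then $|F|\geq j$, and $M$ maps onto a nonzero ideal of
$k[F]$. Hence $\dim M\geq|F|\geq j$.

Now take a filtration $M_0\subset\cdots\subset M_r=A$ as in
Definition \ref{scm}. Choose $h\in A$ and $i$, with $i$ as small as
possible, such that
\[f'=f-e_dh\quad\mbox{and}\quad g'=g-e_{d-1}h\]
both lie in $M_i$. We still have $e_{d-1}f'=e_dg'$. If $e_dM_i=0$ we are
done. Otherwise $i\geq1$, and $t=\dim M_i\geq d$ by \eqref{kill}. Since
the dimensions increase, the Cohen-Macaulay module $C=M_i/M_{i-1}$ also
has dimension $t$. By \eqref{kill},
\[C/(e_1,\ldots,e_t)C=C/(e_1,\ldots,e_n)C.\]
This module has finite length, because each variable is a root of
$\prod_{j}(T-x_j)$ and so has its $n$th power in $(e_1,\ldots,e_n)$. By
Theorem \ref{sop}, the sequence $e_d,e_{d-1}$ is regular on $C$. The
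relation $e_{d-1}f'=e_dg'$ therefore gives $h'\in M_i$ with $f'=e_dh'$
in $C$, and cancelling $e_d$ then gives $g'=e_{d-1}h'$ in $C$. Replacing
$h$ by $h+h'$ contradicts the minimality of $i$.
\end{proof}

The following example contains the idea of the rest of the proof.

\begin{example}
Let $G$ be the four-cycle with bipartition $\{x_1,x_2\}$,
$\{x_3,x_4\}$. In $A$ we have $e_2=x_1x_2+x_3x_4$ and
\[e_1\cdot x_1x_2=e_2\cdot(x_1+x_2).\]
An element $h$ with $e_2(x_1x_2-e_2h)=0$ would restrict to $1$ on
$\{x_1,x_2\}$ and to $0$ on $\{x_3,x_4\}$. Its constant term would then
be both $1$ and $0$. So $G$ is not sequentially Cohen-Macaulay.
\end{example}

\begin{lemma}\label{leaf}
Let $G$ be a sequentially Cohen-Macaulay bipartite graph and let $S$ be
an independent set. If $H=G\setminus N_G[S]$ is not empty, then it has a
vertex of degree at most one.
\end{lemma}

\begin{proof}
Suppose that all degrees in $H$ are at least two. Let $X,Y$ be a
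bipartition of $H$ with $|X|\leq|Y|$. The sets $F=S\cup X$ and
$F'=S\cup Y$ are independent, and $d=|F|$ satisfies
$2\leq|X|\leq d\leq|F'|$. Put
\[f=x_S\,x_F\qquad\mbox{and}\qquad
g=x_S\sum_{v\in F}x_{F\setminus\{v\}}.\]
Every monomial here is divisible by $x_S$, and by all the variables of
$X$ with at most one exception. A vertex outside $F$ either has a
neighbor in $S$, or lies in $Y$ and has two neighbors in $X$. In both
cases it annihilates $f$ and $g$ in $A$. So when we multiply $f$ or $g$
by $e_j$, only the terms of $e_j$ supported in $F$ contribute, and
\[e_{d-1}f=\Bigl(\sum_{v\in F}x_{F\setminus\{v\}}\Bigr)x_S\,x_F
=x_F\,g=e_dg.\]

By Lemma \ref{relation}, $e_d(f-e_dh)=0$ for some $h\in A$. We restrict
this equation to the domains $k[F]$ and $k[F']$. On $F$ we have
$e_d|_F=x_F$ and $f|_F=x_Sx_F$, so $h|_F=x_S$. On $F'$ we have
$e_d|_{F'}\neq0$ because $|F'|\geq d$, and $f|_{F'}=0$ because
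$F\not\subset F'$, so $h|_{F'}=0$. Restricting further to
$S=F\cap F'$ gives $x_S=h|_S=0$ in $k[S]$, which is absurd.
\end{proof}

The theorem of Van Tuyl and Villarreal now follows.

\begin{theorem}\label{main}
For a bipartite graph $G$ the following are equivalent:
\begin{itemize}
\item[\rm (a)] $G$ is sequentially Cohen-Macaulay.
\item[\rm (b)] For every independent set $S$, the graph
$G\setminus N_G[S]$ is empty or has a vertex of degree at most one.
\item[\rm (c)] $G$ is shellable.
\end{itemize}
\end{theorem}

\begin{proof}
Lemma \ref{leaf} gives (a) $\Rightarrow$ (b), Lemma \ref{shelling} gives
(b) $\Rightarrow$ (c), and Theorem \ref{stanley} gives
(c) $\Rightarrow$ (a).
\end{proof}

We also recover the recursive test of
\cite[Corollaries 2.10 and 3.11]{VV}.

\begin{corollary}
A bipartite graph $G$ with at least one edge satisfies the conditions of
Theorem {\rm\ref{main}} if and only if it has a vertex $x$ of degree
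one, with neighbor $y$, such that $G\setminus N_G[x]$ and
$G\setminus N_G[y]$ satisfy them.
\end{corollary}

\begin{proof}
Assume (b). Taking for $S$ the set of isolated vertices yields a vertex
$x$ of degree one, and (b) passes to the two smaller graphs by
\eqref{inherit}. Conversely, shellings for the two smaller graphs
combine into one for $G$ by the proof of Lemma \ref{shelling}, with
$z_1=x$ and $z_2=y$.
\end{proof}

\begin{remark}
The ingredients of Lemmas \ref{relation} and \ref{leaf} have the
following sources. The $e_j$ are well known as a universal system of
parameters for Stanley-Reisner rings; see Herzog and Moradi \cite{HM},
and Adams and Reiner \cite[Section 5]{AR}, who recount the history.
Property \eqref{kill} says that they form a distinguished system of
parameters in the sense of Schenzel \cite{Sch}; see also \cite{CC} for
the use of parameters adapted to the filtration. The final
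contradiction, in which $h$ takes incompatible values on two components,
is the idea behind Hartshorne's connectedness theorem \cite{Ha}. One
could also deduce Lemma \ref{leaf} from that theorem, after invoking
Duval's theorem and passing to the link of $S$ in a pure skeleton. In
the proof above, \eqref{kill} takes the place of the pure skeleton, and
the factor $x_S$ takes the place of the link.
\end{remark}

\end{document}
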